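\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not_conv}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PH}{\mathrm{PH}}
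\newcommand{\Deflt}{\mathrm{Def}^{\mathrm{lt}}}

\begin{document}

\title[PEVs in period coordinates]{Deforming Primitive Enriques Varieties\\ in Period Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Denisi, Tsakanikas and Xie on the locally trivial Kuranishi family and the local period map of a primitive Enriques variety. In an explicit affine chart of the period quadric of the symplectic cover, the covering group acts linearly. The Kuranishi space and the period domain of the quotient are then cut out by the same linear equation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the singular Beauville--Bogomolov decomposition \cite[Theorem A]{BGL22}, symplectic varieties are among the building blocks of compact K\"ahler klt varieties with numerically trivial canonical class. For the \emph{primitive} ones, Bakker and Lehn \cite{BL22} proved that locally trivial deformations are unobstructed and satisfy a local Torelli theorem.

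Free quotients of irreducible holomorphic symplectic manifolds were studied by Oguiso--Schr\"oer \cite{OS11a} and Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti \cite{BNWS11}, and their deformations and periods were described in \cite{OS11b}. Their singular counterparts, the \emph{primitive Enriques varieties} (PEVs), were introduced in \cite{DOTX24}. Denisi, Tsakanikas and Xie \cite{DTX25} then carried the results of \cite{OS11b} over to PEVs. The purpose of this paper is to give a simpler proof of both of their main theorems.

\medskip

We first fix some notation; the definitions are recalled in Section \ref{section:preliminaries}. Let $(X,\sigma)$ be a primitive symplectic variety with Beauville--Bogomolov--Fujiki form $q$ and locally trivial Kuranishi family $\pi\colon \sX\to\Deflt(X)$. Let $G=\langle g\rangle\subseteq\Aut(X)$ be a group of order $d\geq 2$ acting freely in codimension one, such that $g^*\sigma=\xi\sigma$ for a primitive $d$-th root of unity $\xi$. The PEVs are exactly the quotients $Y=X/G$ arising in this way. On a cohomology group of $X$, the subscript $1$ denotes the $\xi$-eigenspace of $g^*$.

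The first statement is \cite[Theorem 1.1]{DTX25}.

\begin{thm}[Kuranishi family of a PEV]
\label{thm:Kuranishi}
Let $Y=X/G$ be as above, and let $B$ be the component through $0$ of the fixed locus of $G$ in $\Deflt(X)$. After shrinking $\Deflt(X)$ around $0$, we have:
\begin{enumerate}[\normalfont (i)]
\item The morphism
\[
\sY\coloneqq\big(\sX\times_{\Deflt(X)}B\big)/G\to B
\]
is a universal locally trivial deformation of each of its fibers. In particular, $\Deflt(Y)\simeq B$. This space is smooth of dimension
\[
h^1(Y,\sT_Y)=\dim H^1(X,\sT_X)^G=\dim H^1\big(X,\Omega_X^{[1]}\big)_1=h^{1,1}(X)_1 .
\]
\item For every $b\in B$, the variety $\sX_b$ is primitive symplectic, $\sY_b\simeq\sX_b/G$ is a PEV, and both are projective.
\item If $Y$ is $\Q$-factorial, then so is $\sY_b$ for every $b\in B$.
\end{enumerate}
\end{thm}

The second statement is \cite[Theorem 1.2]{DTX25}.

\begin{thm}[Local Torelli]
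\label{thm:Torelli}
Let $Y=X/G$ be as above and set
\[
\Omega(Y)\coloneqq\big\{[\omega]\in\P\big(H^2(X,\C)_1\big)\mid q(\omega)=0,\ q(\omega,\overline\omega)>0\big\}.
\]
Then $\sP_Y\colon\Deflt(Y)\to\Omega(Y)$, $b\mapsto[H^{2,0}(\sX_b)]$, is a local isomorphism at $0$.
\end{thm}

We prove these theorems in Sections \ref{section:deformations} and \ref{section:Torelli}. As in \cite{DTX25}, the starting point is the theory of Bakker and Lehn for $X$. Beyond it we use only general facts on complex spaces, and we quote no result on PEVs or on deformations of quotients. There are three simplifications.

\begin{enumerate}[(1)]
\item We use the period map of $X$ at the beginning rather than at the end. It identifies $\Deflt(X)$ with a ball in $H^{1,1}(X)$ on which $g^{-1}$ acts by $\xi^{-1}g^*$ (Lemma \ref{lem:coordinates}). This one formula gives the smoothness and the dimension of $B$, the nonsymplecticity of the action on nearby fibers, and Theorem \ref{thm:Torelli}. In \cite{DTX25} these take separate arguments: Cartan's linearization, contraction with $\sigma$, relative $2$-forms on a simultaneous resolution, and tangent space computations for $d=2$ and for $d\geq3$.

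\item We never construct equivariant trivializations. Invariant vector fields descend to $\sY$, where they give both local triviality and the Kodaira--Spencer map. Since $B$ is linear, this works at all of its points at once, so no further appeal to openness of versality is needed. Freeness in codimension one follows from semicontinuity of fiber dimension.

\item Projectivity and $\Q$-factoriality both come from the exponential sequence and the vanishing of $H^2(X,\OO_X)^G$. We do not need a K\"ahler metric or Hodge duality on $Y$, the $\Q$-factoriality criterion of \cite[Proposition 12.1.6]{KM92}, or the topological triviality of the singular family $\sY\to B$.
\end{enumerate}

\medskip

We close the introduction with the origin of the ideas involved. For manifolds, the role of the fixed locus in the Kuranishi space and of periods lying in an eigenspace is well known; see \cite{DK07}, \cite[Theorem 2]{Bea11}, \cite{OS11b} and \cite[Section 4]{BCS16}. The chart that we use is the classical stereographic projection of a quadric. Averaging lifts of vector fields is Graf's idea \cite[Proposition 6.2]{Graf18}, and our proof of Theorem \ref{thm:Kuranishi}(i) contains a condensed proof of the part of \cite[Proposition 5.4]{GS21} that is quoted in \cite{DTX25}. The projectivity argument is a variant of \cite[Proposition 6]{Bea83}. Reading $\Q$-factoriality off the cohomology of a resolution goes back to \cite[\S 12.1]{KM92}, and a general formula for the defect of $\Q$-factoriality was found by Park and Popa \cite{PP25}. The case needed here is elementary.

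\section{Preliminaries}
\label{section:preliminaries}

\begin{not_conv}~
\begin{enumerate}[(1)]
\item For a complex space $V$, we write $\sT_V=(\Omega^1_V)^*$ for the sheaf of derivations of $\OO_V$, whose sections we call \emph{vector fields}, and $\Omega_V^{[p]}=(\Omega_V^p)^{**}$.
\item Bases of deformations are germs, and we shrink their representatives freely.
\item We use the functorial resolution $\mu\colon R(V)\to V$ of a reduced complex space \cite[Theorem 3.45]{Kol07}. It is projective over compact subsets and an isomorphism over the smooth locus, $\mu^{-1}(\Sing V)$ is a simple normal crossing divisor, and $R$ commutes with smooth morphisms.
\end{enumerate}
\end{not_conv}

\subsection{Primitive symplectic varieties}

A normal compact K\"ahler variety $X$ is \emph{primitive symplectic} if $H^1(X,\OO_X)=0$ and $H^0\big(X,\Omega_X^{[2]}\big)$ is spanned by a form $\sigma$ which is symplectic on the smooth locus and extends holomorphically to a resolution. Such an $X$ has rational singularities, and $H^2(X,\C)$ has a Hodge decomposition with natural isomorphisms $H^{i,j}(X)\simeq H^j\big(X,\Omega_X^{[i]}\big)$ for $i+j=2$; see \cite[Theorem 3.4 and Corollary 3.5]{BL22} and \cite[Corollary 2.3]{BL21}.

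The Beauville--Bogomolov--Fujiki form $q$ is an $\Aut(X)$-invariant quadratic form on $H^2(X,\C)$. The classes $\sigma$ and $\overline\sigma$ are isotropic and orthogonal to $H^{1,1}(X)$, and $q(\sigma,\overline\sigma)>0$; see \cite[Section 5]{BL22}. We scale $\sigma$ so that
\begin{equation}
\label{eq:BBF}
q(\sigma+v+c\,\overline\sigma)=q(v)+c\quad\text{for all } v\in H^{1,1}(X),\ c\in\C .
\end{equation}

\begin{thm}[{\cite[Lemma 4.6, Theorem 4.7, Corollary 4.11, Proposition 5.5]{BL22}}]
\label{thm:BL}
Let $X$ be a primitive symplectic variety.
\begin{enumerate}[\normalfont (i)]
\item We have $H^0(X,\sT_X)=0$, and $\Deflt(X)$ is smooth. The fibers of $\pi\colon\sX\to\Deflt(X)$ are primitive symplectic, and $\pi$ is a universal locally trivial deformation of each of them.
\item Trivializing the local system $R^2\pi_*\C$ near $0$ gives a period map $s\mapsto[H^{2,0}(\sX_s)]$, which is a local isomorphism
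\[
\sP_X\colon\Deflt(X)\to\Omega(X)\coloneqq\big\{[\omega]\in\P\big(H^2(X,\C)\big)\mid q(\omega)=0,\ q(\omega,\overline\omega)>0\big\}.
\]
\end{enumerate}
\end{thm}

\subsection{Primitive Enriques varieties}

A \emph{PEV} is a quotient $Y=X/G$, where $(X,\sigma)$ is primitive symplectic and $G\subseteq\Aut(X)$ is a nontrivial finite group which acts freely in codimension one on $X$ and faithfully on $\C\sigma$. Thus $G$ is cyclic and we are in the setting of the introduction. The variety $Y$ is normal, the quotient map $\gamma\colon X\to Y$ is finite, and $\OO_Y=(\gamma_*\OO_X)^G$.

\begin{lem}
\label{lem:quotient}
Let $Y=X/G$ be a PEV.
\begin{enumerate}[\normalfont (i)]
\item Restricting invariant derivations to $\OO_Y$ induces $H^i(X,\sT_X)^G\simeq H^i(Y,\sT_Y)$ for all $i$. In particular, $H^0(Y,\sT_Y)=0$.
\item The varieties $X$ and $Y$ are projective. Moreover, $Y$ has rational singularities and $H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0$.
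\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $(\gamma_*\sT_X)^G\to\sT_Y$ is bijective where $\gamma$ is \'etale. Vector fields on normal spaces extend uniquely across analytic subsets of codimension at least two, so it is bijective everywhere. Now use that $\gamma_*$ and taking $G$-invariants are exact.

\medskip

\noindent (ii) As $g$ acts on $H^2(X,\OO_X)\simeq\C\overline\sigma$ by $\overline\xi\neq1$, we have $H^i(Y,\OO_Y)=H^i(X,\OO_X)^G=0$ for $i=1,2$.

Let $\PH_X\simeq\OO_X/\R$ be the sheaf of pluriharmonic functions. Since $H^1(X,\OO_X)=0$,
\begin{equation}
\label{eq:PH}
H^1(X,\PH_X)\simeq\ker\big(H^2(X,\R)\to H^2(X,\OO_X)\big).
\end{equation}
The K\"ahler classes form an open convex cone in this kernel \cite[Remark 2.6]{BL22}. The subspace $H^2(X,\R)^G$ lies in the kernel, is defined over $\Q$, and contains the $G$-average of a K\"ahler class. Hence it contains an integral K\"ahler class, which equals $c_1(L)$ for a line bundle $L$ by the exponential sequence. By \eqref{eq:PH}, the local K\"ahler potentials, corrected by pluriharmonic functions, are the weights of a positively curved metric on $L$. A normal compact complex space with such a line bundle is projective, by the Kodaira--Grauert embedding theorem \cite[\S 3]{Gra62}. Finally, quotients by finite groups preserve projectivity, and also rational singularities \cite[Proposition 5.13]{KM98}.
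\end{proof}

\subsection{Tools from deformation theory}
\label{subsection:deformation}

A morphism $\sV\to S$ is \emph{locally trivial} if every point of $\sV$ has a neighborhood which is isomorphic over $S$ to a product $U\times S'$, with $S'\subseteq S$ open.

Every reduced compact complex space $V$ has a miniversal locally trivial deformation, and the Kodaira--Spencer map identifies the Zariski tangent space of its base $\Deflt(V)$ with $H^1(V,\sT_V)$ \cite[Corollary 0.3]{FK87}. If $H^0(V,\sT_V)=0$, then this deformation is universal \cite[Subsection 4.3]{BL22}, and deformations of $V$ have no nontrivial automorphisms. Indeed, let $\mathfrak m$ be the maximal ideal of the base. An automorphism that is trivial modulo $\mathfrak m^r$ is given modulo $\mathfrak m^{r+1}$ by an element of $H^0(V,\sT_V)\otimes\mathfrak m^r/\mathfrak m^{r+1}=0$.

Now let $f=(t_1,\dots,t_k)\colon\sV\to B$ be a morphism to an open subset of $\C^k$. A \emph{lift} of $\partial_i=\partial/\partial t_i$ is a vector field $\theta$ on an open subset of $\sV$ with $\theta(t_j)=\delta_{ij}$ for all $j$. If $f$ is locally trivial, then $\partial_i$ has lifts $\theta_\alpha$ on the members of an open cover, and the Kodaira--Spencer map at $b\in B$ is given in \v Cech cohomology by
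\begin{equation}
\label{eq:KS}
\kappa^{\sV}_b\colon T_bB\to H^1(\sV_b,\sT_{\sV_b}),\quad \partial_i\mapsto\big[(\theta_\alpha-\theta_\beta)|_{\sV_b}\big].
\end{equation}

We include the proofs of the following two classical criteria. The first goes back to Rossi \cite{Ros63}.

\begin{lem}
\label{lem:criteria}
Let $f\colon\sV\to B\subseteq\C^k$ be as above, with $f$ proper and $\sV$ reduced.
\begin{enumerate}[\normalfont (i)]
\item If $\partial_1,\dots,\partial_k$ have lifts near every point of $\sV$, then $f$ is locally trivial.
\item If $f$ is locally trivial, $H^0(\sV_b,\sT_{\sV_b})=0$ and $\kappa_b^{\sV}$ is bijective, then $f$ is a universal locally trivial deformation of $\sV_b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Embed $\sV$ locally in a polydisk with coordinates $(t,x)$, and extend the lift of $\partial_k$ to a vector field $\partial/\partial t_k+\sum_j a_j(t,x)\,\partial/\partial x_j$. After replacing the $x_j$ by first integrals, we may assume that this field is $\partial/\partial t_k$. It preserves the ideal of $\sV$, so a column $F$ of generators of the ideal satisfies $\partial F/\partial t_k=AF$ for a holomorphic matrix $A$ on a smaller polydisk. On each disk in the $t_k$-direction, $F$ therefore vanishes everywhere or nowhere. Being reduced, $\sV$ is locally the product of a reduced space $\sV'$ and the $t_k$-disk. The lifts of $\partial_1,\dots,\partial_{k-1}$ kill $t_k$, so they restrict to $\sV'$, and we conclude by induction on $k$.

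\medskip

\noindent (ii) Embed the germ $\Deflt(\sV_b)$ in a smooth germ $M$ with the same tangent space. The classifying map $(B,b)\to\Deflt(\sV_b)\subseteq M$ has bijective differential, so it is an isomorphism onto $M$. Hence $\Deflt(\sV_b)=M\simeq(B,b)$.
\end{proof}

\section{The locally trivial Kuranishi family of a PEV}
\label{section:deformations}

Let $Y=X/G$ be a PEV. Since the deformation $\pi\colon\sX\to\Deflt(X)$ is universal and has no automorphisms, each element of $G$ extends uniquely to a pair of automorphisms of $\sX$ and of the germ $\Deflt(X)$ commuting with $\pi$. By uniqueness, these extensions form an action of $G$. We begin by writing this action down. Set
\[
\omega(v)\coloneqq\sigma+v-q(v)\,\overline\sigma\quad\text{for } v\in H^{1,1}(X).
\]
Since $g^*\sigma=\xi\sigma$, $g^*\overline\sigma=\xi^{-1}\overline\sigma$ and $q(\xi^{-1}g^*v)=\xi^{-2}q(v)$, we have
\begin{equation}
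\label{eq:key}
g^*\omega(v)=\xi\,\omega\big(\xi^{-1}g^*v\big).
\end{equation}

\begin{lem}[Period coordinates]
\label{lem:coordinates}
We can identify $\Deflt(X)$ with a ball $D\subseteq H^{1,1}(X)$ centered at $0$ in such a way that $\sP_X(v)=[\omega(v)]$ and $g^{-1}$ acts by $v\mapsto\xi^{-1}g^*v$. In particular,
\[
B=D\cap H^{1,1}(X)_1\quad\text{and}\quad T_bB=(T_bD)^G\ \text{ for all } b\in B.
\]
\end{lem}

\begin{proof}
By \eqref{eq:BBF}, the map $v\mapsto[\omega(v)]$ identifies $H^{1,1}(X)$ with the open subset of the quadric $\{q=0\}$ where the coefficient of $\sigma$ is nonzero. By Theorem \ref{thm:BL}(ii), we may thus use $v$ as a coordinate on $\Deflt(X)$.

The isomorphisms $g\colon\sX_{g^{-1}s}\to\sX_s$ preserve $H^{2,0}$. In the trivialization of $R^2\pi_*\C$, the maps they induce on $H^2$ are locally constant in $s$, hence equal to $g^*$. Therefore $\sP_X(g^{-1}s)=g^*\sP_X(s)$, and \eqref{eq:key} gives the formula for the action. We take for $D$ a small ball for an invariant Hermitian norm.
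\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kuranishi}]
By Lemma \ref{lem:coordinates}, $B$ is a ball of dimension $k=h^{1,1}(X)_1$. Let $t_1,\dots,t_k$ be linear coordinates on it. The family $\sZ\coloneqq\sX\times_DB\to B$ is locally trivial and $G$ acts on it fiberwise. Let $\Gamma\colon\sZ\to\sY=\sZ/G$ be the quotient map. Both spaces are reduced and proper over $B$. Taking invariants is exact, so it commutes with dividing by the invariant functions $t_i-t_i(b)$. Thus $\sY_b\simeq\sX_b/G$ as complex spaces. We treat (ii) first.

\medskip

\noindent (ii) For $b\in B$, the class $\omega(b)$ spans $H^{2,0}(\sX_b)$, and $g^*\omega(b)=\xi\,\omega(b)$ by \eqref{eq:key}. So $g$ multiplies the symplectic form of $\sX_b$ by $\xi$. The points of $\sZ$ with nontrivial stabilizer form a closed analytic subset, proper over $B$, whose fiber over $0$ has dimension at most $\dim X-2$. By upper semicontinuity of fiber dimension, the same bound holds for all its fibers after shrinking $D$. Hence every $\sY_b$ is a PEV, and Lemma \ref{lem:quotient}(ii) gives the projectivity of $\sX_b$ and $\sY_b$.

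\medskip

\noindent (i) Let $y\in\sY$. Since $\sZ\to B$ is locally trivial, $\partial_i$ has a lift on a neighborhood of the finite set $\Gamma^{-1}(y)$, hence on $\Gamma^{-1}(U)$ for some neighborhood $U$ of $y$. Its $G$-average is again a lift, because the $t_j$ are invariant. This invariant derivation preserves $\OO_{\sY}=(\Gamma_*\OO_{\sZ})^G$, so it defines a lift of $\partial_i$ on $U$. By Lemma \ref{lem:criteria}(i), the family $\sY\to B$ is locally trivial.

Now let $b\in B$. Using these same lifts in \eqref{eq:KS} for $\sZ$ and for $\sY$, we see that $\kappa_b^{\sY}$ is the composition
\[
T_bB=(T_bD)^G\xrightarrow{\ \kappa_b^{\sX}\ }H^1(\sX_b,\sT_{\sX_b})^G\longrightarrow H^1(\sY_b,\sT_{\sY_b}).
\]
The map $\kappa_b^{\sX}\colon T_bD\to H^1(\sX_b,\sT_{\sX_b})$ is bijective by Theorem \ref{thm:BL}(i) and $G$-equivariant by naturality, so the first arrow is bijective. By (ii) and Lemma \ref{lem:quotient}(i), the second arrow is bijective and $H^0(\sY_b,\sT_{\sY_b})=0$. Lemma \ref{lem:criteria}(ii) shows that $\sY\to B$ is universal at $b$. For $b=0$, these isomorphisms and $H^{1,1}(X)\simeq H^1\big(X,\Omega_X^{[1]}\big)$ give the dimension formula.

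\medskip

\noindent (iii) We show that, after shrinking $D$, the group $\Cl(\sY_b)/\Pic(\sY_b)$ of Weil divisors modulo Cartier divisors is a quotient of $\Cl(Y)/\Pic(Y)$ for every $b\in B$. This suffices, since $\Q$-factoriality means that this group is torsion.

By properness, every class in $H^2(Y,\Z)$ extends to $\sY$ over some neighborhood of $0$. As $H^2(Y,\Z)$ is finitely generated, we may shrink $D$ so that
\begin{equation}
\label{eq:onto}
H^2(\sY,\Z)\to H^2(Y,\Z)\ \text{ is surjective.}
\end{equation}

Let $\mu\colon\sW=R(\sY)\to\sY$ be the functorial resolution, and let $\sE_i$ be the irreducible components of $\mu^{-1}(\Sing\sY)$. Over a product chart $U\times B'$ of $\sY$, the resolution is $R(U)\times B'$. Hence each $\mu_b\colon\sW_b\to\sY_b$ is a projective resolution, and $\sW\to B$ and $\sE_i\to B$ are proper submersions. By Ehresmann's theorem they are differentiably products over the ball $B$. So restriction identifies $H\coloneqq H^2(\sW,\Z)$ with each $H^2(\sW_b,\Z)$. Moreover, the fibers $\sE_{i,b}$ are connected, so they are exactly the $\mu_b$-exceptional prime divisors.

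By Lemma \ref{lem:quotient}(ii), $H^1(\OO)$ and $H^2(\OO)$ vanish on $\sY_b$, and also on $\sW_b$ because the singularities are rational. The exponential sequence and GAGA give $\Pic=H^2(-,\Z)$ on both varieties. Since $\Cl(\sY_b)$ is the quotient of $\Pic(\sW_b)$ by the exceptional divisors, we obtain
\[
\Cl(\sY_b)/\Pic(\sY_b)\simeq H/\Lambda_b,\quad\text{where}\quad \Lambda_b\coloneqq\mu_b^*H^2(\sY_b,\Z)+\sum_i\Z[\sE_i].
\]
By \eqref{eq:onto}, we have $\mu_0^*H^2(Y,\Z)=\mu^*H^2(\sY,\Z)\subseteq\mu_b^*H^2(\sY_b,\Z)$ inside $H$. Thus $\Lambda_0\subseteq\Lambda_b$, as required.
\end{proof}

\begin{rem}
The last argument works with integer coefficients, so it gives slightly more than (iii). If an integer $m$ kills $\Cl(Y)/\Pic(Y)$, then it kills $\Cl(\sY_b)/\Pic(\sY_b)$ for all $b\in B$. In particular, small locally trivial deformations of a locally factorial PEV are locally factorial.
\end{rem}

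\section{The local Torelli theorem}
\label{section:Torelli}

It remains to read \eqref{eq:key} on the side of the period domain.

\begin{proof}[Proof of Theorem \ref{thm:Torelli}]
By Lemma \ref{lem:coordinates}, the map $\sP_X\colon D\to\Omega(X)$, $v\mapsto[\omega(v)]$, is an open embedding. The preimage of $\Omega(Y)=\Omega(X)\cap\P\big(H^2(X,\C)_1\big)$ is the complex subspace of $D$ defined by $g^*\omega(v)=\xi\,\omega(v)$. By \eqref{eq:key}, and because $\omega$ is an embedding, this is the subspace defined by $g^*v=\xi v$. That subspace is $B$, which equals $\Deflt(Y)$ by Theorem \ref{thm:Kuranishi}(i). Therefore $\sP_Y=\sP_X|_B\colon B\to\Omega(Y)$ is an open embedding.
\end{proof}

\end{document}
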